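\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newcommand{\kk}{\Bbbk}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Br}{\operatorname{Bar}}
\newcommand{\new}[1]{\textbf{\emph{#1}}}

\title{\textbf{Minimal models for monomial algebras: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Tamaroff's description of the minimal
model of a monomial algebra by decompositions of Anick chains. Describing chains
through the iterates of one monotone function, we show that each monomial in the
square of the differential occurs exactly twice, with opposite signs. The
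homology is then read off from complexes of dimension at most two. Neither
discrete Morse theory nor homotopy transfer is needed.

\medskip\noindent\textbf{MSC 2020:} 16E05, 16E45, 18G15.
\end{abstract}

\section{Introduction}

The minimal model of a connected algebra $A$ over a field $\kk$ encodes the
$A_\infty$-coalgebra structure of $\Tor_A=\Tor^A(\kk,\kk)$, and with it the
higher products of the Yoneda algebra. When $A$ is monomial, $\Tor_A$ has a basis
of chains~\cite{Anick,GHZ}, and Tamaroff~\cite{Tam} determined the differential
of the model in this basis. His proof contracts the bar construction onto
$\Tor_A$ by a Morse matching, computes the resulting homotopy, and follows it
through the trees of the homotopy transfer formula. In this paper we prove the
result directly from the definition of a chain.

A \new{factorisation} of a chain $\gamma$ of length $r$ is a tuple of chains
$(\gamma_1,\ldots,\gamma_n)$ with concatenation $\gamma$. We always write $r_j$
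for the length of $\gamma_j$, and call $r-(r_1+\cdots+r_n)$ the \new{defect}. A
\new{decomposition} is a factorisation of defect one.

\begin{theorem*}[Tamaroff]
Every monomial algebra $A$ has a minimal model $B\to A$ with
$B=\Omega_\infty\!\Tor_A$. It has a generator $[\gamma]$ of degree $r$ for each
chain $\gamma$ of length $r$, and
\begin{equation}\label{eq:d}
 d[\gamma]=\sum(-1)^{r_1}[\gamma_1]\cdots[\gamma_n],
\end{equation}
with one summand for each decomposition of $\gamma$.
\end{theorem*}

The sign in~\eqref{eq:d} is the one used by Dotsenko, G\'elinas and
Tamaroff~\cite[\S1.5]{DGT}. The formula printed in~\cite{Tam} has a further sign
depending only on $n$. It comes from a desuspension convention, and has to be
dropped if $d$ is to square to zero under the usual Leibniz rule. The higher
coproducts we obtain on $\Tor_A$ are exactly those of~\cite{Tam}, signs included.
Both points are checked in Section~\ref{sec:signs}.

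The plan of verifying a formula first and identifying its homotopy type
afterwards is due to Chuang and King. According to~\cite{Tam}, their unpublished
manuscript checks the Stasheff identities and then uses a twisting cochain. We
have not seen that manuscript, nor the text of Herscovich's related
article~\cite{Her}, and make no comparison with their details. Several of our
ingredients are also known. The monotone function is the one Gustafson~\cite{Gus}
used for serial rings, and the sequence it generates along a word appears
in~\cite{IV}. Lemma~\ref{lem:step} is a form of~\cite[Lemma~2.7]{ALOS}, and
Lemma~\ref{lem:sym} is due to Bardzell~\cite{Bar}. The parity restriction in
Corollary~\ref{cor:dec} is in~\cite[\S1.4]{DGT}. We prove each of these facts
below. Our contribution is the proof that $d^2=0$, which consists of an exact
formula for the defect (Lemma~\ref{lem:count}), an extension property of odd
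chains (Lemma~\ref{lem:odd}) and the cancellation they imply
(Proposition~\ref{prop:square}).

Section~\ref{sec:rec} recalls models and chains. Section~\ref{sec:model} proves
the theorem and extends it to quivers. Section~\ref{sec:signs} writes down the
coproducts and compares signs. Throughout, tensor products are over $\kk$ and
follow the Koszul sign rule, and $s$ denotes the suspension.

\section{Recollections}\label{sec:rec}

Let $A=\kk\langle X\rangle/(R)$, where $R$ is a set of words with at least two
letters, none of which divides another. The \new{weight} of a word is its number
of letters. A word is \new{normal} if it is nonzero in $A$. A bar over an algebra
denotes its augmentation ideal.

\subsection{Models and $A_\infty$-coalgebras}

A \new{minimal model} of $A$ is a surjective quasi-isomorphism $(TV,d)\to A$ of
dga algebras such that $d(V)\subseteq\bigoplus_{n\geqslant2}V^{\otimes n}$ and
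the Sullivan condition holds: the generators can be adjoined in stages, the
differential of each involving only earlier stages. If $V$ is non-negatively
graded, the degrees serve as stages.

An $A_\infty$-coalgebra is a graded space $C$ with a locally finite family of
maps $\Delta_n:C\to C^{\otimes n}$ of degree $n-2$ such that the derivation of
$T(s^{-1}C)$ with components
\begin{equation}\label{eq:cobar}
 d_n=-(s^{\otimes n})^{-1}\Delta_n\,s\qquad(n\geqslant1)
\end{equation}
squares to zero. The resulting dga algebra is the \new{$\infty$-cobar
construction} $\Omega_\infty C$.

\subsection{Anick chains}

For $r\geqslant0$, an \new{$r$-chain}, or chain of \new{length} $r$, is a word
$u_0u_1\cdots u_r$ in which $u_0$ is a letter, every $u_t$ is nonempty and
normal, and every $u_{t-1}u_t$ is zero in $A$ while its proper prefixes are
normal. This is the usual recursive form of Anick's definition, as
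in~\cite[\S2.4]{Tam}. The $0$-chains are the letters and the $1$-chains are the
elements of $R$. A chain is \new{even} or \new{odd} according to its length.

Fix a word $w=x_1\cdots x_\ell$. For $0\leqslant i\leqslant j\leqslant\ell$ put
$w_{i,j}=x_{i+1}\cdots x_j$, and let
\[ f(i)=\min\{j: w_{i,j}=0\text{ in }A\}, \]
with $\min\varnothing=\infty=f(\infty)$. The function $f$ is non-decreasing and
$f(i)\geqslant i+2$. For $i<\ell$, the \new{sequence starting at $i$} is
\[ p_{-1}=i,\qquad p_0=i+1,\qquad p_{t+2}=f(p_t). \]
It is non-decreasing, because $p_{-1}<p_0<p_1$. An equality $p_t=p_{t+1}$ forces
$p_{t+2}=p_{t+3}$, so if $p_{r-1}<p_r<p_{r+1}$ then the sequence increases
strictly up to $p_{r+1}$.

In a chain beginning at position $i$, the definition forces
$u_t=w_{p_{t-1},p_t}$. This word is nonempty and normal exactly when
$p_{t-1}<p_t<p_{t+1}$. Hence
\begin{equation}\label{eq:chain}
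 w_{i,j}\text{ is an $r$-chain}\iff p_{r-1}<p_r=j<p_{r+1}.
\end{equation}
In other words, for $j>i$, \emph{the word $w_{i,j}$ is a chain if and only if $j$
occurs exactly once in the sequence starting at $i$}. In particular, a chain
determines its length. If $w$ is itself an $r$-chain, then its sequence starting
at $0$ is $0=p_{-1}<\cdots<p_r=\ell$, followed by infinite terms.

\begin{lemma}\label{lem:step}
Let $p$ and $q$ be the sequences starting at $i$ and $c$, and suppose that
$p_h\leqslant c<p_{h+1}$. For every $k\geqslant0$,
\begin{equation}\label{eq:nest}
 p_{h+2k}\leqslant q_{2k-1}\leqslant q_{2k}\leqslant p_{h+2k+1}.
\end{equation}
If moreover $w_{c,c'}$ is a $t$-chain, then
\begin{equation}\label{eq:step}
\begin{aligned}
 p_{h+t}&<c'\leqslant p_{h+t+1} &&\text{if $t$ is even},\\
 p_{h+t+1}&\leqslant c'<p_{h+t+2} &&\text{if $t$ is odd}.
\end{aligned}
\end{equation}
\end{lemma}

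\begin{proof}
Applying $f^k$ to $p_h\leqslant c<c+1\leqslant p_{h+1}$ gives~\eqref{eq:nest}.
By~\eqref{eq:chain}, we have $q_{2k-1}<c'=q_{2k}$ if $t=2k$, and
$q_{2k-1}=c'<q_{2k}$ if $t=2k-1$. This gives~\eqref{eq:step}.
\end{proof}

The next lemma lets us read any statement about chains from right to left. Its
proof is a counting version of the explanation through powers of the ideal of
relations given by Butler and King~\cite{BK}.

\begin{lemma}\label{lem:sym}
A word is an $r$-chain of $A$ if and only if its reverse is an $r$-chain of
$A^{\mathrm{op}}$.
\end{lemma}

\begin{proof}
This is clear for letters, so let $\ell\geqslant2$, and let $p$ start at $0$. Let
$\rho(i,j)$ be the largest number of disjoint occurrences of relations in
$w_{i,j}$. Choosing occurrences greedily from the left shows that
$f^k(i)\leqslant j$ if and only if $k\leqslant\rho(i,j)$. Thus, for
$j\geqslant1$, the number of $t\geqslant1$ with $p_t\leqslant j$ is
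$\nu(j)=\rho(0,j)+\rho(1,j)$.

By~\eqref{eq:chain}, $w$ is an $r$-chain if and only if $\nu(\ell)=r$ and
$\nu(\ell-1)=r-1$. At most two terms of $p$ equal $\ell$, so
$0\leqslant\nu(\ell)-\nu(\ell-1)\leqslant2$, and the condition is equivalent to
\[ \rho(0,\ell)+\rho(1,\ell)+\rho(0,\ell-1)+\rho(1,\ell-1)=2r-1. \]
The left side is unchanged by reversal.
\end{proof}

\section{Construction of the minimal model}\label{sec:model}

Let $V$ have a basis element $[\gamma]$ of degree $r$ for each $r$-chain
$\gamma$. Let $B=TV$, and let $d$ be the derivation of degree $-1$ defined
by~\eqref{eq:d}. We show that $d^2=0$ and then compute the homology of $B$.

\subsection{Combinatorics of factorisations}

Fix a factorisation $(\gamma_1,\ldots,\gamma_n)$ of an $r$-chain $\gamma$. We
call $\gamma_j$ an \new{interior} factor if $1<j<n$. We work in the word
$w=\gamma$, write $p$ for the sequence starting at $0$, and write $c_j$ for the
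weight of $\gamma_1\cdots\gamma_j$. The finite terms of $p$ are distinct, so
$\gamma_1\cdots\gamma_j$ is a chain exactly when $c_j$ is a term of $p$.

\begin{lemma}\label{lem:count}
The defect equals the number of indices $j\in\{2,\ldots,n\}$ such that $\gamma_j$
is odd or $\gamma_1\cdots\gamma_j$ is a chain.
\end{lemma}

\begin{proof}
Define $h_j$ by $p_{h_j}\leqslant c_j<p_{h_j+1}$, so that $h_1=r_1$ and $h_n=r$.
For $j\geqslant2$, apply~\eqref{eq:step} with $c=c_{j-1}$ and $c'=c_j$. If
$\gamma_j$ is odd, then $h_j-h_{j-1}-r_j=1$. If $\gamma_j$ is even, then
$h_j-h_{j-1}-r_j$ is $1$ when $c_j$ is a term of $p$ and is $0$ otherwise. Now
sum over $j$.
\end{proof}

When $n\geqslant2$ the index $j=n$ is always counted, which gives the following.

\begin{cor}\label{cor:dec}
A factorisation with at least two factors has positive defect. In a
decomposition, every interior factor is even, and $\gamma_1\cdots\gamma_j$ is not
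a chain for $1<j<n$.\qed
\end{cor}

\begin{lemma}\label{lem:odd}
If $\gamma_m$ is an odd interior factor, then $\gamma_m\cdots\gamma_b$ is a chain
for some $b>m$.
\end{lemma}

\begin{proof}
Let $q$ be the sequence starting at $c_{m-1}$, and call the intervals
$[q_{2k-1},q_{2k}]$, for $k\geqslant0$, \emph{windows}. By~\eqref{eq:nest} with
$h=h_{m-1}$, the $k$th window lies in $[p_{h+2k},p_{h+2k+1}]$. Hence no integer
lies in two windows, and $c_n=p_r$ is not strictly inside any window.

Let $b>m$ be the least index such that $c_b$ is not strictly inside a window.
Then $q_{2k-1}\leqslant c_{b-1}<q_{2k}$ for some $k$. This holds by minimality if
$b-1>m$, and by~\eqref{eq:chain} if $b-1=m$, since $\gamma_m$ is odd.
Applying~\eqref{eq:step} to the sequence $q$ and the chain $\gamma_b$, we find an
$l$ with
\[ q_{2l-1}<c_b\leqslant q_{2l}\qquad\text{or}\qquad
   q_{2l-1}\leqslant c_b<q_{2l}. \]
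By the choice of $b$, the integer $c_b$ equals exactly one of $q_{2l-1}$ and
$q_{2l}$. It lies in no other window, so it occurs exactly once in $q$.
By~\eqref{eq:chain}, $\gamma_m\cdots\gamma_b$ is a chain.
\end{proof}

\subsection{The square of the differential}

\begin{prop}\label{prop:square}
We have $d^2=0$.
\end{prop}

\begin{proof}
Since $d^2$ is a derivation, it suffices to treat a generator $[\gamma]$. Every
monomial $[\gamma_1]\cdots[\gamma_n]$ in the expansion of $d^2[\gamma]$ comes
from a factorisation of defect two. Fix such a factorisation. Call a pair
$(a,b)\neq(1,n)$ with $a<b$ a \new{block} if $\delta=\gamma_a\cdots\gamma_b$ is a
chain. A block yields an \emph{inner} factorisation $(\gamma_a,\ldots,\gamma_b)$
of $\delta$, and an \emph{outer} factorisation of $\gamma$ in which these factors
are replaced by $\delta$. The two defects are positive and add up to two, so both
factorisations are decompositions.

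Our monomial therefore occurs in the expansion once for each block. The sign of
an occurrence is the product of the outer sign, the Leibniz sign
$(-1)^{r_1+\cdots+r_{a-1}}$ and the inner sign $(-1)^{r_a}$. As $\delta$ has
length $r_a+\cdots+r_b+1$, this product is
\begin{equation}\label{eq:sign}
 -(-1)^{r_2+\cdots+r_b}\quad\text{if }a=1,\qquad\qquad
 (-1)^{r_2+\cdots+r_a}\quad\text{if }a>1.
\end{equation}
We show that there are exactly two blocks and that their signs are opposite. By
Lemma~\ref{lem:count}, at most one interior factor is odd.

\smallskip
\emph{Case 1: all interior factors are even.} By Lemma~\ref{lem:count} there is
exactly one block $(1,b)$. By symmetry (Lemma~\ref{lem:sym}) there is exactly one
block $(a,n)$. For any other block, $\delta$ would be an odd interior factor of
the outer decomposition, contrary to Corollary~\ref{cor:dec}.
By~\eqref{eq:sign}, the block $(1,b)$ has sign $-1$ and the block $(a,n)$ has
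sign $+1$.

\smallskip
\emph{Case 2: one interior factor $\gamma_m$ is odd.} Every block has $m$ as an
endpoint, since otherwise $\gamma_m$ would be interior in the inner or the outer
decomposition. By Lemma~\ref{lem:odd} there is a block $(m,b)$. If there were
two, the inner decomposition of the longer one would contradict
Corollary~\ref{cor:dec}. By symmetry there is also exactly one block $(a,m)$.
By~\eqref{eq:sign}, the block $(m,b)$ has sign $-1$, and the block $(a,m)$ has
sign $+1$ whether or not $a=1$.
\end{proof}

Both cases occur for the $3$-chain $t^6$ of $\kk[t]/(t^3)$, whose shorter chains
are $t$, $t^3$ and $t^4$. The factorisation $(t^3,t,t,t)$ has the blocks $(1,2)$
and $(2,4)$, while $(t,t^3,t,t)$ has the blocks $(1,2)$ and $(2,3)$.

\subsection{Main theorem}

Let $\pi:B\to A$ be the algebra map that sends $[x]$ to $x$ for each letter $x$
and kills the other generators. It is surjective. It is a chain map because the
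only decomposition of a relation is the one into its letters.

\begin{theorem}\label{thm:main}
The map $\pi:(B,d)\to A$ is a minimal model. The $r$-chains form a basis of
$\Tor^A_{r+1}(\kk,\kk)$, and $B=\Omega_\infty\!\Tor_A$ for an
$A_\infty$-coalgebra structure with $\Delta_1=0$.
\end{theorem}

\begin{proof}
The ideal $\overline B=V\otimes B$ is a right dg $B$-module, so
$P=\overline B\otimes_BA=V\otimes A$ is a complex of free right $A$-modules. A
decomposition contributes to its differential only if all factors after the first
are letters. An $r$-chain $\gamma=u_0\cdots u_r$ with $r\geqslant1$ has exactly
one such decomposition, whose first factor is $\gamma'=u_0\cdots u_{r-1}$. The
differential of $P$ is therefore
\[ \partial([\gamma]\otimes a)=(-1)^{r-1}[\gamma']\otimes u_ra. \]
On augmentation ideals, $\pi$ factors as
\[ \overline B\xrightarrow{\ 1\otimes\pi\ }P\xrightarrow{\ \mu\ }\overline A,
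 \qquad \mu(v\otimes a)=\pi(v)a. \]
These complexes are graded by the underlying word, and the maps respect this
grading. We prove that $\pi_w:B_w\to A_w$ is a quasi-isomorphism by induction on
the weight $\ell$ of $w$. For $\ell=0$ it is the identity of $\kk$, so let
$\ell\geqslant1$.

\smallskip
\emph{The map $B_w\to P_w$ is a quasi-isomorphism.} Filter both sides by the
length of the first chain. These filtrations are finite, and differentiating the
first chain lowers them. The associated graded map is thus the direct sum of the
maps $[\gamma]\otimes B_v\to[\gamma]\otimes A_v$ over all ways of writing
$w=\gamma v$ with $\gamma$ a chain. Each is a quasi-isomorphism by induction.

\smallskip
\emph{The map $P_w\to A_w$ is a quasi-isomorphism.} If $w$ is normal, it is an
isomorphism of one-dimensional spaces. Otherwise $A_w=0$. Let $p$ be the sequence
starting at $0$ and let $p_r$ be its last finite term, so that $r\geqslant1$. A
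basis of $P_w$ consists of the elements $[w_{0,p_t}]\otimes w_{p_t,\ell}$ for
which $w_{0,p_t}$ is a chain and $w_{p_t,\ell}$ is normal. The second condition
says that $p_{t+2}=\infty$, that is, $t\in\{r-1,r\}$. If $p_{r-1}=p_r$, neither
value of $t$ gives a chain, and $P_w=0$. If $p_{r-1}<p_r$, both do, and
$\partial$ sends one basis element to the other up to sign. In either case $P_w$
is acyclic.

\smallskip
Hence $\pi$ is a quasi-isomorphism. The model is minimal because $V$ is
non-negatively graded and a decomposition has at least two factors. We have also
shown that $P$ is a free resolution of $\overline A$; up to signs, it is Anick's.
Since $P\otimes_A\kk=V$ has zero differential,
\[ V_r=\Tor^A_r(\overline A,\kk)=\Tor^A_{r+1}(\kk,\kk). \]
Thus $V\cong s^{-1}\Tor_A$, where as usual the degree zero part of $\Tor_A$ is
omitted. Solving~\eqref{eq:cobar} for the maps $\Delta_n$ gives
$B=\Omega_\infty\!\Tor_A$.
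\end{proof}

\subsection{Monomial quiver algebras}

Let $A=\kk Q/(R)$, where $Q$ is a finite quiver and $R$ is a set of paths with at
least two arrows, none of which divides another. Chains are defined as before,
with paths for words and arrows for letters.

\begin{theorem}
Theorem~\ref{thm:main} holds for $A$, with $\Tor_A=\Tor^A(\kk Q_0,\kk Q_0)$ and
with tensor products taken over $\kk Q_0$.
\end{theorem}

\begin{proof}
Each argument above takes place inside one fixed word, and applies unchanged to
one fixed path. The induction starts from the trivial paths, and $P$ is now a
projective resolution.
\end{proof}

\section{Higher coproducts and signs}\label{sec:signs}

We finish by comparing our structure with the bar construction $\Br A$ and with
the formulas of~\cite{Tam}. We identify $[\gamma]$ with $-s^{-1}\gamma$.

\begin{cor}
The $A_\infty$-coalgebra $\Tor_A$ of Theorem~\ref{thm:main} is
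$A_\infty$-quasi-isomorphic to $\Br A$. Its coproducts are
\[ \Delta_n(\gamma)=\sum(-1)^N\gamma_1\otimes\cdots\otimes\gamma_n,\qquad
 N=\binom{n+1}2+r_1+\sum_{i=1}^{n-1}(n-i)(r_i+1), \]
summed over the decompositions of $\gamma$ with $n$ factors.
\end{cor}

\begin{proof}
The counit $\Omega_\infty\Br A\to A$ is a surjective
quasi-isomorphism~\cite[\S2.3]{LV}. By induction on the degree of the generators,
$\pi$ lifts to a weight-preserving quasi-isomorphism $B\to\Omega_\infty\Br A$.
Suppose its linear part is a quasi-isomorphism in weights below $\ell$. Filtering
by the number of factors shows that the lift is a quasi-isomorphism on
decomposables of weight $\ell$. By the five lemma, its linear part is then one in
weight $\ell$ too. This proves the first claim.

By~\eqref{eq:d} and~\eqref{eq:cobar}, the sign of
$\gamma_1\otimes\cdots\otimes\gamma_n$ has exponent $n+r_1+\sum_i(n-i)r_i$. This
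is congruent to $N$ modulo $2$, because $\binom{n+1}2+\binom n2=n^2$.
\end{proof}

These are the coproducts of~\cite[Theorem~4.1]{Tam}. Writing $|\gamma_1|=r_1+1$
for the degree in $\Tor_A$, we obtain
\begin{equation}\label{eq:printed}
 (s^{-1})^{\otimes n}\Delta_n(\gamma)
 =-\sum(-1)^{\binom{n+1}2+|\gamma_1|}\,s^{-1}\gamma_1\cdots s^{-1}\gamma_n,
\end{equation}
which is the expression printed in the main theorem of~\cite{Tam}. Since
$(s^{\otimes n})^{-1}=(-1)^{\binom n2}(s^{-1})^{\otimes n}$, it differs from
$d_n(s^{-1}\gamma)$ by the factor $-(-1)^{\binom n2}$.

Outside characteristic two this factor cannot be ignored. Take the relations
$\alpha=x_1x_2x_3$ and $\beta=x_2x_3x_4x_5$, with the $2$-chain
$\gamma=x_1\cdots x_5$, and omit $s^{-1}$ from the notation. The derivation $D$
defined literally by the right side of~\eqref{eq:printed} has
\[ D\alpha=x_1x_2x_3,\qquad D\beta=x_2x_3x_4x_5,\qquad
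   D\gamma=-x_1\beta-\alpha x_4x_5, \]
so that $D^2\gamma=-2x_1\cdots x_5$. Reading $|\gamma_1|$ as $r_1$ only replaces
$D$ by $-D$. In contrast, \eqref{eq:d} gives
$d[\gamma]=[x_1][\beta]-[\alpha][x_4][x_5]$, which is a cycle.

\end{document}
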